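# Constructible sheaves on jet spaces of the Fargues–Fontaine curve

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compare spaces of maps from divisors on the Fargues–Fontaine curve to an arbitrary affine variety with the corresponding spaces for the affine line, for every prime $p$ and any number of colliding points. The comparison respects the six operations and produces universally locally acyclic sheaves. As a consequence, we construct intersection complexes on a large class of singular subspaces of the $B_{\mathrm{dR}}^+$ Beilinson–Drinfeld Grassmannian and identify their stalks with the classical ones.

**Contents.** 1. Introduction. 2. Notation. 3. A disc on the Fargues–Fontaine curve. 4. Jet spaces and horizontal jets. 5. The transfer functor. 6. Intersection complexes on diamonds. 7. Subspaces of the Beilinson–Drinfeld Grassmannian. Appendix A. Acyclic maps.

## 1. Introduction

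In this article we construct a functor that carries constructible sheaves on jet spaces of the affine line to the corresponding spaces for the Fargues–Fontaine curve, and we prove that it commutes with the six operations.

The geometric Casselman–Shalika formula is a typical local computation in the geometric Langlands program. It evaluates the cohomology of an intersection complex, twisted by a character sheaf, on a singular subspace of the affine Grassmannian. It was proved in equal characteristic in [NP] and [FGV], and Iyengar–Lin–Zou [ILZ] adapted the argument of [NP] to the Witt vector affine Grassmannian. The argument of [FGV] takes place on a curve and uses intersection complexes on spaces of quasi-maps. So do many later computations, such as those of [BFGM] and [SW], in which several points of the curve move and collide.

In mixed characteristic the available curve is the Fargues–Fontaine curve, and the spaces in question are diamonds. For singular diamonds there is no general finiteness theorem, biduality theorem or theory of perverse sheaves. This obstacle is emphasized in the introductions of [Ham] and [HHS]. We remove it for spaces defined by polynomial conditions along divisors, by comparing them directly with algebraic varieties in characteristic zero.

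### 1.1. Main results

Fix primes $p\neq \ell$, a finite extension $E/\mathbb Q_p$ with uniformizer $\varpi$, a complete algebraically closed extension $C/E$, and a finite field $\Lambda$ of characteristic $\ell$. Identify $B^+_{\mathrm{dR}}(C)$ with $C[[t]]$ as in Lemma 3.6. A scheme $Z$ over $B_{\mathrm{dR}}^+(C)/t^n$ has a jet scheme and a diamond of jets:
$$Z^{\rm alg}(R)=Z(R[t]/t^n),\qquad Z^{\rm FF}(S)=Z(\mathbb B^+_{\rm dR}(S)/t^n).$$
They have the same $C$-points, but this identification does not extend to families when $n>1$.

**Theorem 1.1.** *Let $Z$ be any quasi-affine scheme of finite type over $B^+_{\rm dR}(C)/t^n$. The constant sheaf on $Z^{\rm FF}$ is universally locally acyclic (ULA) over $\operatorname{Spd}C$, and*
$$H^*(Z^{\rm FF},\Lambda)\cong H^*(Z^{\rm alg},\Lambda),\qquad H^*_c(Z^{\rm FF},\Lambda)\cong H_c^*(Z^{\rm alg},\Lambda).$$
*In particular these groups are finite.*

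More generally, we allow finitely many moving points $D_i$ of the curve, called *legs*, and functions on divisors $\sum n_iD_i$. A *definable space* $X$ is cut out by the vanishing and non-vanishing of polynomials in these functions, and by collisions of legs (Definition 4.2). It has three realizations:

- a $C$-variety $X^{\rm alg}$, with legs on $\mathbb A^1$;
- the analytic open subspace $X^{\rm an}_N$ where the legs lie in the open disc of radius $|\varpi|^N$;
- a diamond $X_N^{\rm FF}$, with legs in the corresponding disc on the Fargues–Fontaine curve.

**Theorem 1.2.** *For each definable space $X$ there are a thick triangulated subcategory $\mathrm{Tr}(X)\subset D^b_c(X^{\rm alg},\Lambda)$ and an exact functor $\mathcal T$, which assigns to $G\in \mathrm{Tr}(X)$ a bounded complex on $X_N^{\rm FF}$ for all $N\gg0$, compatibly in $N$. They have the following properties.*

1. *The categories $\mathrm{Tr}(X)$ contain $\Lambda$. They are stable under $\otimes$, $\underline{\rm Hom}$ and Verdier duality, under $f^*,f^!$ for polynomial maps $f$, and under $f_!,f_*$ for polynomial maps that are the identity on legs. We have $\mathcal T\Lambda=\Lambda$, and $\mathcal T$ commutes with all these operations.*
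2. *They are stable under standard and perverse truncation, hence under intermediate extension along definable open immersions. The functor $\mathcal T$ commutes with standard truncation.*
3. *For $N\gg0$ we have $R\mathrm{Hom}_{X_N^{\rm FF}}(\mathcal TG,\mathcal TG')\cong R\mathrm{Hom}_{X_N^{\rm an}}(G,G')$.*
4. *Every $\mathcal TG$ is ULA over $\operatorname{Spd}C$. If $G$ is ULA over the space of legs, so is $\mathcal TG$.*
5. *On the fibre where all legs are at the centre of the disc, $G$ and $\mathcal TG$ have the same stalks at corresponding $C$-points.*

Factorization turns this into a statement over all of $(\mathrm{Div}^1)^I$. In Section 7 we define *Plücker spaces* in the Beilinson–Drinfeld Grassmannian. They include intersections of Schubert varieties with semi-infinite orbits and, once the legs are ordered, Zastava spaces and the local models of [SW] for spherical varieties. In Section 6 we characterize intersection complexes on diamonds intrinsically.

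**Theorem 1.3** (Theorem 7.3)**.** *Let $X$ be a Plücker space and $U\subset X$ an open Plücker subspace such that $U^{\rm alg}$ is smooth of pure dimension $d$. Then $\Lambda[d]$ extends uniquely from $U^{\rm FF}$ to an intersection complex on $X^{\rm FF}$, which is ULA over the base field. Its stalks, and its compactly supported cohomology along the fibres of $X^{\rm FF}\to(\mathrm{Div}^1)^I$, are given by those of the intersection complex of $X^{\rm alg}$.*

There is no condition on $p$ and none on the singularities. We work only with legs in characteristic zero and with finite coefficient fields. In particular, we prove nothing here about the Witt vector fibre or the Whittaker character sheaf of [ILZ].

### 1.2. Comparison with earlier work

**1.2.1. Finiteness without a group action.** For rigid analytic spaces, the six operations and perverse sheaves are provided by [Hub] and [BH]. Our diamonds are usually not rigid spaces. The finiteness results that we know for them rely on equivariance.

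Fargues–Scholze [FS, Chapter VI] construct perverse sheaves on Hecke stacks using the stratification by orbits and hyperbolic localization. Hamann–Hansen–Scholze [HHS] use a contracting action on Zastava spaces to prove a ULA theorem for Drinfeld's compactification. They also announce a construction of its intersection complex from semi-infinite sheaves, which overlaps with the Zastava case of Theorem 1.3. Our argument applies to arbitrary equations and also computes the stalks.

**1.2.2. A comparison in characteristic zero.** Bando [Ban23, Ban26] compares the Satake and affine Hecke categories with their equal characteristic versions, using a family that interpolates between the two local fields. This concerns equivariant sheaves with one leg. We compare with varieties in characteristic zero, so no good reduction is required.

The towers of discriminants in Section 4 come from Zariski equisingularity and Varchenko's triviality theorem [Var]; see [Par] for a survey and [Hal] for related non-archimedean ideas. Lemma 3.5 is in the spirit of Dwork–Robba [DR]. We use the criterion for local acyclicity of Lu–Zheng [LZ], in the form given in [FS].

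### 1.3. Strategy of the argument

On the affine line a jet has a Newton expansion
$$x=b_1+b_2(t-z_1)+b_3(t-z_1)(t-z_2)+\cdots$$
with constant digits $b_k$. The Fargues–Fontaine curve has too few constants for such expansions to exist in families. We therefore allow the $b_k$ and $z_i$ to be functions on a small disc of the curve, and require each polynomial in a suitable finite list to have constant absolute value when evaluated on them. The space $\mathbf H$ of such expansions has two maps
$$M^{\rm an}\xleftarrow{\ \alpha\ }\mathbf H\xrightarrow{\ \beta\ }M^{\rm FF},$$
where $M$ is the space of all jets. The first evaluates the digits at the centre, and the second sums the expansion.

- If the list is closed under taking suitable discriminants, the fibres of both maps are towers of balls. Hence $\alpha^*$ and $\beta^*$ are fully faithful, and we can define $\mathcal T$ by $\beta^*\mathcal TG=\alpha^*G$. This is Section 4.
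- Compatibility with $f_!$ follows from a relative version of this statement.
- For $\underline{\rm Hom}$, we apply the construction to $M\times M$ so that the two diagonals have the same preimage. Duality and local acyclicity then follow formally. This is Section 5.
- Intersection complexes have no automorphisms trivial on $U$, so the local ones glue. This is done in Sections 6 and 7.

## 2. Notation

Let $\mathbb F_q$ be the residue field of $E$. We use the sheaf theory of [Sch], with the following conventions.

- We write $D(X)=D_{\text{ét}}(X,\Lambda)$. Functors are derived, $\mathcal H^i$ denotes cohomology sheaves, and $\mathbb D$ is Verdier duality relative to the base. For $Z$ locally closed, $\Lambda_Z$ is the constant sheaf extended by zero.
- For v-sheaves, *smooth* means $\ell$-cohomologically smooth.
- In Sections 3–5 the base is $*=\operatorname{Spd}C$. A *point* is a map from $\operatorname{Spa}(K^\flat,\mathcal O_{K^\flat})$, where $K/C$ is complete and algebraically closed. Absolute values on the untilts of $K^\flat$ are normalized by $|a^\sharp|=|a|$. We describe subspaces by conditions on points.
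- A map is *acyclic* if it is proper and its fibre $Y$ over every point has $R\Gamma(Y,\Lambda)=\Lambda$. Appendix A collects the properties of such maps.

We use the following standard results.

- **(F1)** For a qcqs map of small v-sheaves, $f_*$ commutes with base change on $D^+$. If $f$ is proper, $f_*$ also commutes with extension by zero from open subspaces of the target [Sch, 17.6, 19.2].
- **(F2)** The functor $f_!$ commutes with base change and colimits. Smooth pullback commutes with $\underline{\rm Hom}$ [Sch, §§22–23].
- **(F3)** Being ULA is v-local on the base and smooth-local on the source. It is stable under cones, retracts, external products, proper pushforward and composition with a smooth map of bases. On ULA complexes, $\mathbb D$ is an involution commuting with base change and external products. If $M\to B$ is smooth, then $F\in D(M)$ is ULA over $B$ if and only if the natural map
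$$c_F:\ \mathrm{pr}_1^*\underline{\rm Hom}(F,\Lambda)\otimes \mathrm{pr}_2^*F\to\underline{\rm Hom}(\mathrm{pr}_1^*F,\mathrm{pr}_2^*F)$$
on $M\times_BM$ is an isomorphism [FS, §IV.2, especially IV.2.23].
- **(F4)** Analytification of constructible complexes on $C$-varieties commutes with the six operations and preserves the ULA property. In particular its values are ULA over $*$ ([Hub, 3.8.1, 5.7.2], [BH, §3], [FS, IV.2.30]). We omit it from the notation.

## 3. A disc on the Fargues–Fontaine curve

Choose $\varpi^\flat\in C^\flat$ with $(\varpi^\flat)^\sharp=\varpi$, and put $\pi=[\varpi^\flat]$ and $\xi=\varpi-\pi$. For an affinoid perfectoid $S=\operatorname{Spa}(R,R^+)$ over $*$, let $\mathbb W=W_{\mathcal O_E}(R^\circ)$.

A *leg* $D$ is an untilt of $S$ over $E$. If the legs $D_i$ are cut out by $\xi_i\in\mathbb W$, then
$$\mathcal O_{D_1+\dots+D_n}=\mathbb W[1/\pi]/(\xi_1\cdots\xi_n).$$
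The leg cut out by $\xi$ is denoted $\infty$. For $N\ge2$ in $\mathbb Z[1/p]$, let $\Delta_N$ be the space of legs with $|\xi(D)|<|\varpi|^N$. It is an open subspace of $\mathrm{Div}^1\times *$.

### 3.1. Functions on the disc

Put
$$A_N^\circ=\mathbb W[[u]]/(\xi-\pi^Nu),\qquad A_N=A_N^\circ[1/\pi].$$
We think of $A_N$ as the bounded functions on $\Delta_N$. There are restriction maps $A_N\to A_{N+e}$ given by $u\mapsto\pi^eu$.

**Lemma 3.1.**

1. *The element $u$ is a non-zero-divisor, $A_N^\circ$ is $u$-adically complete, and $A_N^\circ/u=\mathcal O_\infty^\circ$.*
2. *Every $f\in A_N$ has, v-locally, an expansion $\sum[a_n]u^n$ with bounded $a_n\in R$. At a point, $\|f\|_N=\sup|a_n|$ is a well-defined multiplicative norm. We have $\|f\|_{N+e}\le\|f\|_N$, and $\|f\|_{N+e}\le|\varpi|^e\|f\|_N$ if $f(\infty)=0$.*
3. *A section of $A_N$ lies in $A^\circ_N$ if and only if it has norm at most $1$ at every point.*
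4. *$A_N^\circ$ is a spatial diamond, and $A_N^\circ\to *$ is acyclic.*

*Proof.* Since $\xi$ is a non-zero-divisor, multiplication by $\xi-\pi^Nu$ is injective on each $\mathbb W[u]/u^n$. The cokernel is an iterated extension of copies of $\mathbb W/\xi$. Passing to the limit gives (1), and also shows that $A_N^\circ$ is a v-sheaf.

The map $\sharp:R^\circ\to\mathcal O_\infty^\circ$ is surjective when $S$ is a product of points, and such $S$ form a basis of the v-topology. This gives the expansions. At a point, $(u,[c])$ is a regular sequence for every nonzero $c\in\mathcal O_{K^\flat}$. By induction on $n$, an element $f\in A_N^\circ$ lies in $[c]A_N^\circ$ if and only if $|a_n|\le|c|$ for all $n$. So the norm is well defined and submultiplicative. The inequalities in (2), and assertion (3), follow from the expansions.

Suppose the suprema defining $\|f\|$ and $\|g\|$ are attained, and scale both to be $1$. Let $k$ be the residue field of $K^\flat$. Then $f$ and $g$ have nonzero images under the ring map $A_N^\circ\to k[[u]]$, so $\|fg\|=1$. In general the suprema are attained in $A_{N+\epsilon}$, and $\|f\|_{N+\epsilon}\to\|f\|_N$ as $\epsilon\to0$. This proves multiplicativity.

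Finally, $A_N^\circ/u^n$ is an iterated torsor under $S\mapsto\mathcal O_\infty^\circ$. The latter is the canonical compactification of the closed unit disc, which is acyclic over $*$. Moreover $A_N^\circ/u^n$ is closed in the locally spatial diamond $\mathbb B^+_{\rm dR}/\xi^n$, so it is spatial. Now pass to the limit, using [Sch, 11.22, 14.9, 18.3]. ∎

**Lemma 3.2.** *Let $z\in\pi^{N+\epsilon}A_N^\circ$ with $\epsilon>0$. There is a unique leg $D\in\Delta_N(S)$ such that $A_N^\circ/(u-\pi^{-N}z)=\mathcal O_D^\circ$ as a $\mathbb W$-algebra. Every $D\in\Delta_N(S)$ arises in this way. If $z_1,\dots,z_n$ give $D_1,\dots,D_n$, then*
$$A_N\big/\textstyle\prod_i(\xi-z_i)=\mathcal O_{D_1+\dots+D_n}.$$

*Proof.* By Weierstrass preparation in $\mathbb W[[u]]$, we may replace $\pi^{-N}z$ by an element $w\in\pi^\epsilon\mathbb W$. Then $A_N^\circ/(u-w)=\mathbb W/(\xi-\pi^Nw)$, and $\xi-\pi^Nw$ is primitive of degree one.

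Conversely, given $D$, lift $\xi(D)/\pi^N$ to such a $w$. The primitive element $\xi-\pi^Nw$ vanishes on $D$, so it generates the ideal of $D$. The last assertion is Weierstrass division by $\prod(u-w_i)$. ∎

In particular, we can evaluate $f\in A_N$ at any $D\in\Delta_N$.

### 3.2. Steady functions

The following functions will take the place of constants.

**Definition 3.3.** At a point, $f\in A_N$ is *steady* if $\|f\|_N=|f(\infty)|$. A section of $A_N$ is steady if it is steady at every point.

**Lemma 3.4.** *In (1)–(3) we work at a point.*

1. *Fix any $D\in\Delta_N$. Then $f$ is steady if and only if $\|f\|_N=|f(D)|$, if and only if $f\in[c]A_N^{\circ\times}$ for some $c\in K^\flat$. In particular, a steady function that vanishes at one leg is zero.*
2. *Products of steady functions are steady, and so are factors of a nonzero steady function.*
3. *Steady functions remain steady on smaller discs. If $f(\infty)\ne0$, then $f$ is steady on a small enough disc. Elements of $E$ are steady.*
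4. *For $f\in A_N(S)$, the locus where $f$ is steady is a closed sub-v-sheaf of $S$.*

*Proof.* Since $|u(D)|<1$, an element $g\in A_N^\circ$ has $|g(D)|=1$ exactly when $|g(\infty)|=1$, that is, when $g$ is a unit. This gives (1). Assertion (2) follows from multiplicativity and the inequality $|f(\infty)|\le\|f\|$. Assertion (3) follows from Lemma 3.1(2) and the identity $\varpi=\pi(1+\pi^{N-1}u)$.

For (4), work v-locally and expand $f$. The locus is the preimage of the closed subset $\{|a_n|\le|a_0|\text{ for all }n\}$ of the Berkovich spectrum. ∎

For a monic polynomial $P$ with roots $r_j$, put
$$\delta_P(Y)=\prod_{i\ne j}(Y-r_i+r_j).$$
Its coefficients are polynomials in those of $P$.

**Lemma 3.5.** *For each $n$ there is an integer $e(n)\ge0$, depending only on $n$ and $E$, with the following property. At a point, let $P\in A_N[Y]$ be monic of degree at most $n$, and suppose that $\delta_P$ has steady coefficients. Then $P=\prod(Y-r_j)$ over $A_{N+e(n)}$, and all the differences $r_i-r_j$ are steady there.*

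*Proof.* For $Q=\sum Q_kY^k$ and $\lambda>0$, the Gauss norm $\max\|Q_k\|\lambda^k$ is multiplicative and is at least $\max|Q_k(\infty)|\lambda^k$. Call $Q$ steady if equality holds for all $\lambda$. A polynomial with steady coefficients is steady. Steadiness passes to smaller discs and to factors of a nonzero polynomial.

We show by induction on $n=\deg P$ that $P$ splits, after increasing $N$ by a bounded amount, whenever $\delta_P$ is steady. The assertion on differences then follows, because $Y-r_i+r_j$ divides $\delta_P$.

Extend the norm to an algebraic closure of the fraction field of $A_N$, and translate so that $\sum r_j=0$. The polynomials $\delta_P$ and $\delta_P(\infty)$ have the same Newton polygon. Hence $\lambda=\max\|r_i-r_j\|$ is also the diameter of the set of roots of $P(\infty)$. If $\lambda=0$, then $P=Y^n$. Otherwise rescale by a Teichmüller element so that $\lambda=1$.

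From $nr_i=\sum_j(r_i-r_j)$ we get $\|r_i\|\le|n|^{-1}$, and the same bound holds for the roots of $P(\infty)$. Translate by a Teichmüller lift of one of the latter. Now the coefficients of $P$ have norm at most $|n|^{-n}$, while $P(\infty)$ lies in $\mathcal O_K[Y]$ and has at least two distinct roots modulo the maximal ideal.

By Lemma 3.1(2), $P\in A^\circ_{N+e}[Y]$ as soon as $|\varpi|^e\le|n|^n$. Hensel's lemma in this $u$-adically complete ring gives a nontrivial factorization $P=P_1P_2$ into monic polynomials. Both $\delta_{P_1}$ and $\delta_{P_2}$ divide $\delta_P$, so the induction hypothesis applies to them. ∎

Let $A^\dagger=\bigcup_NA_N(*)$. By Lemma 3.4 it is a local ring with residue field $C$.

**Lemma 3.6.** *The map $A^\dagger\to C$ has an $E$-algebra section $\sigma$.*

*Proof.* Take a maximal subfield $k\supset E$ of $A^\dagger$, and let $c\in C$. If $c$ were transcendental over $k$, any lift of $c$ would generate a larger subfield. So $c$ has a minimal polynomial $P\in k[Y]$. The coefficients of $\delta_P$ lie in $k$, so they are steady for $N\gg0$. By Lemma 3.5, $P$ has a root in $A^\dagger$ lifting $c$. This root lies in $k$ by maximality. ∎

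We fix $\sigma$ and regard $A^\dagger$ as a $C[t]$-algebra through $\sigma$ and $t\mapsto\xi$. Completing gives $C[[t]]\cong B^+_{\rm dR}(C)$. Any finite subset of $C$ consists of steady elements of $A_N$ for $N\gg0$.

## 4. Jet spaces and horizontal jets

### 4.1. Definable spaces

**Definition 4.1.** An *ambient space* $M$ is specified by a finite set $I$ and multiplicities $\mathbf n_1,\dots,\mathbf n_r\in\mathbb N^{I\sqcup\{0\}}$. Its realizations are as follows.

- $M^{\rm alg}$ is the $C$-scheme of points $z_i\in\mathbb A^1$ for $i\in I$, together with elements $x_a\in\mathcal O[t]/\prod_i(t-z_i)^{n_{a,i}}$. Here $z_0=0$.
- $M_N^{\rm an}$ is the open subspace $|z_i|<|\varpi|^N$ of its analytification.
- $M_N^{\rm FF}$ is the diamond of legs $D_i\in\Delta_N$ for $i\in I$, together with elements $x_a\in\mathcal O_{\sum n_{a,i}D_i}$. Here $D_0=\infty$.

We usually suppress $N$.

**Definition 4.2.** A *polynomial map* $M'\to M$ is given by formulas $D_i=D'_{\tau(i)}$ and $x_a=f_a(x')$. Here $\tau(0)=0$, and $f_a\in C[t][x']$ involves only variables $x'_c$ with $\mathbf n'_c\ge\tau_*\mathbf n_a$. It induces maps of all realizations for $N\gg0$.

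A *closed definable subspace* is obtained from the loci $\{x_a=0\}$ and $\{D_i=D_j\}$ by preimages under polynomial maps, finite unions and finite intersections. A *definable space* is a difference $X=Y\setminus Y'$ of two closed definable subspaces of an ambient space. A polynomial map $X'\to X$ is a polynomial map of the ambient spaces that carries $X'^{\rm alg}$ into $X^{\rm alg}$.

For each $a$, list the legs of $\mathbf n_a$ with multiplicity as $i_1,\dots,i_n$, and write
$$x_a=\sum_{k=1}^n b_k\prod_{j<k}(t-z_{i_j}).\tag{4.1}$$
The $z_i$ and the *digits* $b_k$ are coordinates on $M^{\rm alg}\cong\mathbb A^m$. Order them as $y_1,\dots,y_m$ so that each digit $b_k$ comes after $z_{i_k}$ and after the earlier digits of the same $x_a$.

The first $k$ coordinates then belong to an ambient space $M_k$, and $M_k\to M_{k-1}$ adds one leg or one digit. On the Fargues–Fontaine side, this map is a base change of $\Delta_N\to*$ or a torsor under a line bundle on a leg. Thus $M^{\rm FF}$ is a partially proper, locally spatial diamond, smooth of dimension $m$ ([Sch, §24], [FS, II.3.5]).

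### 4.2. The correspondence

Let $\mathcal Q\subset C[y_1,\dots,y_k]$ be finite, and view its members as polynomials in $y_k$. A *truncation* of a member is obtained by deleting some number of its top terms. Let $\mathcal Q^-\subset C[y_1,\dots,y_{k-1}]$ consist of:

- the coefficients of the members of $\mathcal Q$;
- the coefficients of $l^s\delta_{P/l}$, for every product $P$ of nonzero truncations of distinct members. Here $l$ is the leading coefficient of $P$, and $s$ is chosen to clear denominators.

**Definition 4.3.** A *system* on $M$ consists of finite sets $\mathcal Q_k\subset C[y_1,\dots,y_k]$ and integers $e_k\ge0$, for $0\le k\le m$, such that for $k\ge1$
$$y_k\in\mathcal Q_k,\qquad \mathcal Q_k^-\subset\mathcal Q_{k-1},\qquad e_{k-1}\ge e_k+e\Big(\sum_{Q\in\mathcal Q_k}\deg_{y_k}Q\Big).$$

By descending induction, there are systems containing any prescribed polynomials and with arbitrarily large $e_m$. Given a system, we always take $N$ so large that $N-e_0\ge2$ and all the coefficients occurring in the $\mathcal Q_k$ are steady in $A_{N-e_0}$.

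**Definition 4.4.** The space $\mathbf H$ of *horizontal jets* is the v-sheaf of tuples $(y_k)\in\prod_kA_{N-e_k}$ such that

- $Q(y_1,\dots,y_k)$ is steady in $A_{N-e_k}$ for all $k$ and all $Q\in\mathcal Q_k$;
- the leg coordinates satisfy $|z_i(\infty)|<|\varpi|^N$.

The map $\alpha:\mathbf H\to M^{\rm an}$ is evaluation at $\infty$. The map $\beta:\mathbf H\to M^{\rm FF}$ takes $D_i$ to be the zero of $\xi-z_i$, and defines $x_a$ by (4.1) with $t=\xi$.

The map $\beta$ is well defined by Lemma 3.2, since $z_i$ is steady. Note that $|\xi(D_i)|=|z_i(\infty)|$. Let $\mathbf H_l$ denote the analogous space for the first $l$ coordinates.

**Proposition 4.5.** *The v-sheaf $\mathbf H$ is a locally spatial diamond. For $0\le l\le m$, the maps*
$$\mathbf H\to\mathbf H_l\times_{M_l^{\rm an}}M^{\rm an},\qquad \mathbf H\to\mathbf H_l\times_{M_l^{\rm FF}}M^{\rm FF}$$
*are acyclic. In particular $\alpha$ and $\beta$ are acyclic.*

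*Proof.* Acyclic maps are stable under composition and base change, so we may assume $l=m-1$. Write $A=A_{N-e_m}$.

An $S$-valued point of either target determines $(y_1,\dots,y_{m-1})$, a leg $D\in\Delta_N(S)$ and an element $c\in\mathcal O_D$, as follows.

- For the first map, $D=\infty$ and $c$ is the last coordinate.
- For the second map, if $y_m$ is a leg coordinate, then $D$ is the new leg and $c=\xi(D)$.
- For the second map, if $y_m$ is the digit $b_k$ of $x_a$, then $D=D_{i_k}$. The element $c$ is obtained by subtracting the first $k-1$ terms of (4.1) from $x_a$ and dividing by $\prod_{j<k}(\xi-z_{i_j})$.

In every case the fibre over $S$ is
$$\{\,b\in A:\ b(D)=c\ \text{ and }\ Q(y_1,\dots,y_{m-1},b)\text{ is steady for all }Q\in\mathcal Q_m\,\}.$$
Since $y_m\in\mathcal Q_m$, such a $b$ has $\|b\|=|c|$, which is bounded on $S$. By Lemmas 3.1 and 3.4(4), the fibre is closed in $S\times\pi^{-j}A^\circ$ for some $j$. So the map is proper and representable in spatial diamonds.

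It remains to compute the fibre when $S$ is a point. The members of $\mathcal Q_m^-$ take steady values. Hence each $Q(y_1,\dots,y_{m-1},Y)$ is zero or has a steady unit as its leading coefficient. Let $P$ be the product of the nonzero ones, made monic. Then $\delta_P$ has steady coefficients in $A_{N-e_{m-1}}$. By Lemma 3.5, $P=\prod(Y-r_j)$ over $A$, with steady differences $r_i-r_j$.

All the $Q(y_1,\dots,y_{m-1},b)$ are steady if and only if all the $b-r_j$ are. One direction is clear. For the other, use Lemma 3.4(2) if $b$ is not a root, and the steadiness of the differences if it is.

Number the roots so that $\lambda=|c-r_1(D)|$ is minimal. Suppose $b(D)=c$. Then $b-r_1$ is steady exactly when $\|b-r_1\|\le\lambda$. In that case, for every $j$,
$$\|b-r_j\|\le\max\big(\lambda,\ |r_1(D)-r_j(D)|\big)\le|c-r_j(D)|,$$
so $b-r_j$ is steady as well.

This reasoning applies at every point over $S$, with the same roots. Choose $\gamma\in K^\flat$ with $[\gamma](D)=c-r_1(D)$, and a generator $\eta$ of the ideal of $D$ in $A^\circ$. The fibre is then the v-sheaf
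$$r_1+[\gamma]+[\gamma]\,\eta\, A^\circ.$$
This is a point or a copy of $A^\circ$, so it is acyclic by Lemma 3.1(4). ∎

**Lemma 4.6.** *Let $f:M'\to M$ be a polynomial map, and fix a system on $M$. For every sufficiently large system on $M'$ and all $N\gg0$, the polynomials defining $f^{\rm alg}:\mathbb A^{m'}\to\mathbb A^m$ induce a map $\mathbf H'\to\mathbf H$ compatible with $\alpha$ and $\beta$.*

*Proof.* Require $e'_{m'}\ge e_0$, and require $\mathcal Q'_{m'}$ to contain $Q\circ f^{\rm alg}$ for all $Q\in\bigcup\mathcal Q_k$. Then $f^{\rm alg}$ maps $\mathbf H'$ to $\mathbf H$, compatibly with $\alpha$. The formulas for $f^{\rm alg}$ are characterized by congruences in $C[y'][t]$ modulo products of the $t-z_i$. Substituting $t=\xi$ and $y'\in\mathbf H'$ gives compatibility with $\beta$. ∎

**Lemma 4.7.** *If $X\subset M$ is definable, then $\alpha^{-1}(X^{\rm an})=\beta^{-1}(X^{\rm FF})$ for every sufficiently large system and all $N\gg0$.*

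*Proof.* By Lemma 4.6 it suffices to treat the two basic loci, and we may work at a point.

If $x_a=0$ on the Fargues–Fontaine side, then $b_1(D_{i_1})=0$, so $b_1=0$ by steadiness. Dividing by $\xi-z_{i_1}$ and continuing, we see that $x_a=0$ if and only if all its digits vanish. This holds if and only if they all vanish at $\infty$.

For the second locus, include $z_i-z_j$ in the system. Then $D_i=D_j$ if and only if $z_i-z_j$ vanishes at $D_i$, if and only if it vanishes at $\infty$. ∎

In particular, a polynomial map $X'\to X$ carries $X'^{\rm FF}$ into $X^{\rm FF}$ for $N\gg0$.

## 5. The transfer functor

**Definition 5.1.** A complex $G\in D^b_c(M^{\rm alg},\Lambda)$ is *transferable* if there is a system such that, for all $N\gg0$, the complex $\alpha^*G$ is a pullback along $\beta$. We then put
$$\mathcal TG=\beta_*\alpha^*G,\qquad\text{so that}\qquad \beta^*\mathcal TG\cong\alpha^*G .$$
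Let $\mathrm{Tr}(M)$ be the full subcategory of transferable complexes. For a definable $X\subset M$, let $\mathrm{Tr}(X)$ consist of the complexes whose extension by zero lies in $\mathrm{Tr}(M)$.

The functor $\beta^*$ is fully faithful on $D^+$ by Lemma A.1. Applying Lemma 4.6 to the identity shows that $\mathcal TG$ does not depend on the system or on the ordering of the coordinates. For $N'\ge N$, restriction of functions maps the part of $\mathbf H$ with legs in $\Delta_{N'}$ to the horizontal space for $N'$. So $\mathcal TG$ is compatible with shrinking the disc.

It follows that $\mathrm{Tr}(M)$ is thick and stable under $\otimes$ and standard truncation, and that $\mathcal T$ commutes with both. By Lemma 4.6, $\mathcal T$ commutes with pullback along polynomial maps, compatibly with composition and tensor products. By Lemma 4.7, $\mathcal T\Lambda_{X^{\rm alg}}=\Lambda_{X^{\rm FF}}$.

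### 5.1. Direct images with compact support

**Proposition 5.2.** *Let $f:M'\to M$ be a polynomial map that is the identity on legs, and let $G\in\mathrm{Tr}(M')$. Then $f_!G$ is transferable and $\mathcal Tf_!G\cong f_!\mathcal TG$.*

*Proof.* Factor $f$ through its graph $\Gamma$ in the fibre product of $M'$ and $M$ over the legs. The graph is closed and definable, and pushforward along it is $\mathrm{pr}_1^*(-)\otimes\Lambda_\Gamma$. So we may assume that $f$ forgets some of the variables $x_a$.

Order the coordinates of $M$ first, and choose a system for which $G$ is transferable. Proposition 4.5 gives acyclic maps over $\mathbf H$,
$$\mathbf H\times_{M^{\rm an}}M'^{\rm an}\longleftarrow\mathbf H'\longrightarrow\mathbf H\times_{M^{\rm FF}}M'^{\rm FF},$$
under which $G$ and $\mathcal TG$ have the same pullback. Exhaust $\mathbf H'$ by the open subspaces where the new coordinates satisfy $|y_k(\infty)|<c$. Each lies in a closed subspace proper over $\mathbf H$. Lemma A.3 and base change now give $\alpha^*f_!G\cong\beta^*f_!\mathcal TG$. ∎

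### 5.2. Internal Hom

**Proposition 5.3.** *If $G,G'\in\mathrm{Tr}(M)$, then $G''=\underline{\rm Hom}(G,G')$ is transferable, and the natural map $\mathcal TG''\to\underline{\rm Hom}(\mathcal TG,\mathcal TG')$ is an isomorphism.*

*Proof.* Put $F=\mathcal TG$ and $F'=\mathcal TG'$. The ambient space $M\times M$ has two copies of the moving legs and of the variables. Order its coordinates as $y_1,\dots,y_m,y'_1,\dots,y'_m$. Choose a system with $y_k'-y_k\in\mathcal Q_{m+k}$ for which $\mathrm{pr}_2^*G$ and $\mathrm{pr}_2^*G'$ are transferable. Let $\mathbf H'$ be its horizontal space, and let $\mathbf H$ be that of the first $m$ coordinates.

For a map $s:S\to\mathbf H$ of small v-sheaves, put $Y=S\times_{\mathbf H}\mathbf H'$. Proposition 4.5 gives acyclic maps
$$S\times M^{\rm an}\xleftarrow{\ a\ }Y\xrightarrow{\ b\ }S\times M^{\rm FF}.$$
Let $i_a$ and $i_b$ be the graphs of $\alpha s$ and $\beta s$.

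We claim that both graphs have preimage $\{y'=y\}$ in $Y$. For $i_a$, the steady function $y'_k-y_k$ vanishes if it vanishes at $\infty$. For $i_b$, suppose $\beta(y')=\beta(y)$ and $y'_j=y_j$ for $j<k$. As in the proof of Proposition 4.5, $y'_k$ and $y_k$ then take the same value at some leg. Hence they are equal, which proves the claim.

By (F1), there is therefore an isomorphism
$$i_a^*a_*K\cong i_b^*b_*K,\tag{5.1}$$
natural in $K\in D^+(Y)$. Write a subscript $S$ for pullback along $S\times M\to M$, and take
$$K=\underline{\rm Hom}(a^*G_S,a^*G'_S)=\underline{\rm Hom}(b^*F_S,b^*F'_S).$$
Acyclicity gives $b_*K=\underline{\rm Hom}(F_S,F'_S)$ and $a_*K=\underline{\rm Hom}(G_S,G'_S)$. The latter equals $G''_S$, because $G''=\mathbb D(G\otimes\mathbb DG')$ and duals of ULA complexes commute with base change. Thus
$$(\alpha s)^*G''\cong i_b^*\,\underline{\rm Hom}(F_S,F'_S).$$
The right side depends only on $\beta s$. Apply this to the two projections $\mathbf H\times_{M^{\rm FF}}\mathbf H\to\mathbf H$. Lemma A.2 then shows that $G''$ is transferable.

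Enlarge the system so that $\mathrm{pr}_2^*G''$ is also transferable for it, and take $S=\mathbf H$. Evaluation gives a map
$$\epsilon:\ b^*(\mathcal TG'')_S=a^*G''_S\to K,$$
and we have just seen that $a_*\epsilon$ is an isomorphism. By (5.1), so is $i_b^*b_*\epsilon$.

The graph $i_b$ is the pullback of the diagonal $\Delta$ along the acyclic map $\beta\times1:\mathbf H\times M^{\rm FF}\to M^{\rm FF}\times M^{\rm FF}$. By (F1), $\Delta^*(\beta\times1)_*b_*\epsilon$ is an isomorphism. But $(\beta\times1)_*b_*\epsilon$ is the natural map
$$\mathrm{pr}_2^*\mathcal TG''\to\underline{\rm Hom}(\mathrm{pr}_2^*F,\mathrm{pr}_2^*F')=\mathrm{pr}_2^*\underline{\rm Hom}(F,F'),$$
where the equality holds because $M^{\rm FF}$ is smooth. Restricting to the diagonal proves the proposition. ∎

### 5.3. Perverse truncation

**Proposition 5.4.** *The category $\mathrm{Tr}(M)$ is stable under perverse truncation.*

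*Proof.* Call a constructible subset of $M^{\rm alg}$ *saturated* if, for some system and all $N\gg0$, its two preimages in $\mathbf H\times_{M^{\rm FF}}\mathbf H$ agree. Saturated sets are stable under Boolean operations. If $Z$ is saturated and locally closed, then $\Lambda_Z$ is transferable by Lemma A.2. The closed support of a transferable $G$ is the set where $\underline{\rm Hom}(G,G)$ has nonzero stalk, so it is saturated.

Let $G$ be transferable with closed support $Z$. We argue by induction on $e=\dim Z$. The dualizing complex $\omega_Z=\underline{\rm Hom}(\Lambda_Z,\Lambda[2m])$ is transferable. Let $j:V\to Z$ be the largest open subset on which the cohomology sheaves of $G$ are locally constant and $\omega_Z$ is a local system in degree $-2e$. Its complement $i:Z'\to Z$ has dimension less than $e$.

A constructible sheaf $F$ on $Z$ is locally constant exactly where it is dualizable, that is, where
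$$\underline{\rm Hom}(F,\Lambda_Z)\otimes F\to\underline{\rm Hom}(F,F)$$
is an isomorphism. So $Z'$ is the union of the closed supports of $\tau_{>-2e}\omega_Z$ and of the cones of these maps, for $F$ a cohomology sheaf of $G$ or $\omega_Z$. Hence $Z'$ and $V$ are saturated.

The functors $i_*i^*=-\otimes\Lambda_{Z'}$ and $j_*j^*=\underline{\rm Hom}(\Lambda_V,-)$ therefore preserve transferable complexes supported on $Z$. On $V$ we have ${}^p\tau_{>0}j^*G=j^*\tau_{>-e}G$. Let $G_1$ be the fibre of $G\to j_*j^*\tau_{>-e}G$. By [BBD, 1.4.10], ${}^p\tau_{\le0}G$ is the fibre of $G_1\to i_*{}^p\tau_{>0}i^*G_1$. It is transferable by induction. ∎

### 5.4. Proofs of Theorems 1.2 and 1.1

*Proof of Theorem 1.2.* We first identify the dualizing complex of $M^{\rm FF}$. By smoothness it is $L[2m]$ for a local system $L$ of rank one. Lemmas A.1 and A.3, applied to $\alpha$ and $\beta$, give
$$R\Gamma(M^{\rm FF},\Lambda)=\Lambda,\qquad R\Gamma_c(M^{\rm FF},\Lambda)=\Lambda[-2m].$$
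So $M^{\rm FF}$ is connected, and $L$ has a nonzero section by duality. Hence $L$ is trivial.

For (1), extend all complexes by zero to the ambient spaces. On a definable $X\subset M$, the operations $\otimes$, $\underline{\rm Hom}$, $\mathbb D$, $f^*$ and $f_!$ are computed by performing the corresponding ambient operation and tensoring with the constant sheaf of the relevant subspace. They are therefore covered by the discussion after Definition 5.1 and by Propositions 5.2 and 5.3. The remaining two operations follow from the identities $f_*\mathbb D=\mathbb Df_!$ and $f^!\mathbb D=\mathbb Df^*$, valid on both sides, and from biduality on the algebraic side.

Assertion (2) follows from Proposition 5.4, since $X$ is closed in an open subspace of $M$. Assertion (3) follows from Lemma A.1 applied to $\alpha$ and $\beta$.

For (4), let $B$ be the point or the space of legs. Then $M\times_BM$ is an ambient space. The map $c_G$ of (F3) is built from pullbacks, tensor products and evaluation, so Proposition 5.3 gives $\mathcal T(c_G)=c_{\mathcal TG}$. Write $X=Y\setminus Y'$. If $G$ is ULA over $B$, which is automatic when $B$ is the point, then $c_G$ is an isomorphism over $(M\setminus Y')\times_B(M\setminus Y')$. This open subspace is definable, so the same holds for $c_{\mathcal TG}$. Since $X$ is closed in $M\setminus Y'$, the complex $\mathcal TG$ is ULA over $B$.

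For (5), let $y\in C^m$ be the coordinates of a point with all $z_i=0$. For $N\gg0$, the tuple $\sigma(y)$ is a point of $\mathbf H$. Its images under $\alpha$ and $\beta$ correspond under $C[[t]]\cong B_{\rm dR}^+(C)$. ∎

*Proof of Theorem 1.1.* Embed $Z$ as a locally closed subscheme of an affine space over $C[t]/t^n$. A jet lies in $Z$ if certain polynomials vanish modulo $t^n$ and certain others do not all vanish modulo $t$. So $Z^{\rm alg}$ and $Z^{\rm FF}$ realize a definable space with $I=\varnothing$. Apply parts (3) and (4) of Theorem 1.2 to $\Lambda$, apply part (1) to the map to the point, and use (F4). ∎

## 6. Intersection complexes on diamonds

In this section $S$ is any small v-sheaf. The map $X\to S$ is compactifiable and representable in locally spatial diamonds, with locally finite $\operatorname{dim.trg}$. Let $Z\subset X$ be a closed sub-v-sheaf with complement $U$, and let $d\in\mathbb Z$.

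**Definition 6.1.** An *intersection complex* for $(X/S,U,d)$ is a complex $P$ with an isomorphism $P|_U\cong\Lambda[d]$, such that both $Q=P$ and $Q=\mathbb DP$ are bounded and satisfy the following for all $i$:

- $\mathcal H^iQ$ is ULA over $S$, and $\mathbb D(\mathcal H^iQ)\in D^{\ge2i}$;
- $\mathcal H^iQ\otimes\Lambda_Z$ is ULA over $S$, and $\mathbb D(\mathcal H^iQ\otimes\Lambda_Z)\in D^{\ge2i+2}$.

Such a $P$ is ULA. On a variety, a constructible sheaf $F$ has support of dimension at most $s$ exactly when $\mathbb DF\in D^{\ge-2s}$. So on a variety this definition is the usual characterization of the intermediate extension.

**Lemma 6.2.** *The $\infty$-groupoid of intersection complexes for $(X/S,U,d)$ is empty or contractible.*

*Proof.* Let $P$ and $P'$ be two of them. Put $F_i=\mathcal H^iP\otimes\Lambda_Z$ and $F'_j=\mathcal H^j(\mathbb DP')\otimes\Lambda_Z$. By biduality,
$$\underline{\rm Hom}(P\otimes\Lambda_Z,P')=\mathbb D(P\otimes\mathbb DP'\otimes\Lambda_Z).$$
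This is an iterated extension of the complexes $\mathbb D(F_i\otimes F'_j)[i+j]$. Now
$$\mathbb D(F_i\otimes F_j')=\underline{\rm Hom}(F'_j,\mathbb DF_i)=\underline{\rm Hom}(F_i,\mathbb DF'_j)$$
lies in $D^{\ge2\max(i,j)+2}$. Hence $R\mathrm{Hom}(P\otimes\Lambda_Z,P')\in D^{\ge2}$. It follows that $R\mathrm{Hom}(P,P')\to R\Gamma(U,\Lambda)$ is an isomorphism on $\tau_{\le0}$. So the identity on $U$ extends uniquely to a map $P\to P'$, and likewise in the other direction. ∎

**Lemma 6.3.** *In each statement below, the open subspace is obtained from $U$ by pullback or product.*

1. *Intersection complexes are stable under base change $S'\to S$. If $S'\to S$ is a v-cover and $X_{S'}/S'$ has one, so does $X/S$.*
2. *If $g:X'\to X$ is smooth of dimension $e$, then $g^*[e]$ preserves intersection complexes, replacing $d$ by $d+e$. If $g$ is surjective and $X'$ has one, so does $X$.*
3. *If $S\to S_0$ is smooth of dimension $e$ and $P$ is an intersection complex for $X/S$, then $P[e]$ is one for $X/S_0$.*
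4. *An external product of intersection complexes is an intersection complex.*

*Proof.* By (F3), the conditions of Definition 6.1 are preserved by the operations in (1) and (2), and can be checked after the covers considered there. In (2), use that $\mathbb Dg^*=g^!\mathbb D$ and that $g^!$ is $g^*[2e]$ twisted by a local system of rank one. Lemma 6.2, applied on the Čech nerve, supplies a descent datum. It is effective by v-descent for $D_{\text{ét}}$.

For (3), the duals relative to $S_0$ and $S$ differ by a local system of rank one in degree $-2e$.

For (4), cohomology sheaves satisfy the Künneth formula because $\Lambda$ is a field, and $\mathbb D$ commutes with external products. Decompose the boundary as $(Z_1\times X_2)\sqcup(U_1\times Z_2)$. On each piece, one factor satisfies the strict bound and the other satisfies the weak bound. ∎

## 7. Subspaces of the Beilinson–Drinfeld Grassmannian

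We now work over $\operatorname{Spd}\mathbb F_q$, with legs $(D_i)\in(\mathrm{Div}^1)^I$. Let $\mathbb B^+$ be the completion of the curve along $\sum D_i$. For $\mathbf n\in\mathbb N^I$, let $\mathcal I_{\mathbf n}\subset\mathbb B^+$ be the ideal of $\sum n_iD_i$, and write $\mathbf 1=(1,\dots,1)$.

Fix $n$ and $\mathbf d\in\mathbb N^I$. Let $\mathrm{Gr}$ be the space of lattices $L\subset(\mathbb B^+)^n$ with $\det L=\mathcal I_{\mathbf d}$. It is a Schubert variety in the Beilinson–Drinfeld Grassmannian of $\mathrm{GL}_n$, so it is proper and representable in spatial diamonds over $(\mathrm{Div}^1)^I$ [FS, §VI.2].

### 7.1. Plücker spaces

Let $\Phi$ be a finite set of pairs $(\phi,\mathbf n)$, where $\phi$ is a multilinear form on $E^n$. Define the fractional ideal
$$\mathfrak a_\Phi(L)=\sum_{(\phi,\mathbf n)\in\Phi}\mathcal I_{\mathbf n}^{-1}\,\phi(L,\dots,L).$$

**Definition 7.1.** A *Plücker space* $X$ is a subspace of $\mathrm{Gr}$ cut out by finitely many conditions of the forms
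$$\mathfrak a_\Phi(L)\subset\mathbb B^+,\qquad \mathfrak a_\Phi(L)=\mathbb B^+,\qquad D_i\ne D_j .$$
An *open Plücker subspace* is obtained by adding conditions $D_i\neq D_j$ and replacing some inclusions by equalities. We write $X^{\rm FF}$ for this space, and $X^{\rm alg}$ for the reduced $E$-variety defined by the same conditions with legs on $\mathbb A^1$.

For $J\subset I$, let $X_J$ be defined by the same conditions using only the legs in $J$. Given a partition of $I$, we have $X=\prod X_J$ over the locus where legs from different parts are distinct.

**Example 7.2.** Let $V$ be a representation of $\mathrm{GL}_n$ and $v\in V$. For $k\gg0$, the representation $V^*\otimes\det^k$ is a quotient of a sum of tensor powers of $E^n$. So, when all $d_i>0$, it is a Plücker condition that $v$ be a section, or a nowhere vanishing section, of a twist of $V_L$ by the legs.

Every linear algebraic group $H$ embeds in some $\mathrm{SL}_n$ with $\mathrm{GL}_n/H$ quasi-affine. Then $\mathrm{Gr}_H$ is cut out by such conditions, and every representation of $H$ embeds in one of $\mathrm{GL}_n$. After twisting $L$ by a power of $\mathcal I_{\mathbf 1}$, this covers the following spaces.

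- For a split simply connected group, we obtain Schubert varieties and their intersections with semi-infinite orbits, with any number of legs. With one leg these are the $B^+_{\rm dR}$ versions of the spaces studied in [ILZ].
- Let $Z$ be an affine $H$-variety with a free orbit $Hz_0$ that is the non-vanishing locus of an eigenfunction $f$. We obtain the space of $h\in\mathrm{Gr}_H$ such that $h^{-1}z_0\in Z(\mathbb B^+)$ and $f(h^{-1}z_0)$ generates $\mathcal I_{\mathbf 1}$. It is bounded because $E[H]=E[Z][1/f]$. When $H$ is a Borel subgroup, this construction gives the Zastava spaces of [BFGM] and the local models of [SW], with ordered legs.

Let $U\subset X$ be an open Plücker subspace with $U^{\rm alg}$ smooth of pure dimension $d$. For a Zastava space one can take the locus of distinct legs.

Consider a partition of $I$ for which no $U_J$ is empty. Translating the groups of legs apart on $\mathbb A^1$ shows that each $U_J^{\rm alg}$ is smooth of some pure dimension $d_J$, with $\sum d_J=d$. Let $\mathrm{IC}_J$ be the intermediate extension of $\Lambda[d_J]$ to $X_J^{\rm alg}$. Let $X^{\rm alg}_{J,0}$ be the fibre where all legs are at $0$.

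**Theorem 7.3.**

1. *There is a unique intersection complex $\mathrm{IC}$ for $(X^{\rm FF}/\mathbb F_q,\ U^{\rm FF},\ d)$.*
2. *Let $\mathbf D$ be a point of $(\mathrm{Div}^1)^I$ with values in an algebraically closed perfectoid field. Partition $I$ according to which legs coincide, and let $C_J$ be the corresponding untilts. Use Lemma 3.6 to identify the rational points of the fibre $X^{\rm FF}_{\mathbf D}$ with $\prod_JX^{\rm alg}_{J,0}(C_J)$. Then*
$$\mathrm{IC}_{(x_J)}\cong\bigotimes_J(\mathrm{IC}_J)_{x_J},\qquad H_c^*(X^{\rm FF}_{\mathbf D},\mathrm{IC})\cong\bigotimes_JH_c^*\big(X^{\rm alg}_{J,0}\otimes_E C_J,\ \mathrm{IC}_J\big).$$
*If some $U_J$ is empty, the right sides are to be read as zero.*

### 7.2. Frames

Choose $\mathbf n^+\in\mathbb N^I$ whose entries exceed those of $\mathbf d$ and of every $\mathbf n$ used to define $X$ and $U$. Choose also $n'\ge n$. Let $\mathrm{Fr}$ be the space of $n\times n'$ matrices over $\mathbb B^+/\mathcal I_{\mathbf n^+}$ whose maximal minors generate $\mathcal I_{\mathbf d}$.

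By Cramer's rule and Nakayama's lemma, the columns of a lift of such a matrix span a lattice $L\in\mathrm{Gr}$ that does not depend on the lift. This defines a map $\rho:\mathrm{Fr}\to\mathrm{Gr}$.

**Lemma 7.4.** *On both sides, $\rho$ is surjective and smooth of dimension $e=n'(n|\mathbf n^+|-|\mathbf d|)$. The preimages of $X$ and $U$ are definable. If $|\Lambda^\times|$ divides $n'$, then $\rho^!\cong\rho^*[2e]$.*

*Proof.* The space $\mathrm{Fr}$ is the open subspace of $\mathcal V^{n'}$ consisting of tuples that generate $L$, where $\mathcal V=L/\mathcal I_{\mathbf n^+}(\mathbb B^+)^n$.

On the algebraic side $\mathcal V$ is a vector bundle. On the Fargues–Fontaine side it is the space of sections of the cokernel of a fibrewise injective map $\mathcal E_1\to\mathcal E_0$ of vector bundles of equal rank. Locally on the base, we may twist so that both bundles have positive slopes. Then $\mathcal V$ is the quotient of one smooth Banach–Colmez space by another, so it is smooth of dimension $\deg\mathcal E_0-\deg\mathcal E_1$ ([FS, II.3.5], [Sch, 23.13]).

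Since $\mathcal V$ is a group, its dualizing complex is a shifted local system of rank one pulled back from $\mathrm{Gr}$. The $n'$-th power of this local system is trivial when $|\Lambda^\times|$ divides $n'$.

Finally, $\phi(L,\dots,L)$ is generated by the values of $\phi$ on the columns, which are polynomials in the matrix entries. The inclusion $\mathfrak a_\Phi\subset\mathbb B^+$ says that these values vanish modulo $\mathcal I_{\mathbf n}$. Equality says in addition that, for each $i$, they do not all vanish along one further copy of $D_i$. The condition on the minors has the same form. So all the conditions are definable. ∎

### 7.3. Proof of Theorem 7.3

Uniqueness is Lemma 6.2. We prove existence near the diagonals first.

*Legs in a small disc.* Fix $J$ with $U_J^{\rm alg}$ smooth of pure dimension $d_J$, and fix any $C$. By Lemma 7.4 and Theorem 1.2, the intermediate extension on $\rho^{-1}(X_J)^{\rm alg}$ is transferable. So are all the sheaves derived from it in Definition 6.1. Their transfers are ULA, and $\mathcal T$ commutes with duality and standard truncation. Hence, for $N\gg0$, the transfer is an intersection complex.

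By Lemma 6.3(2), we obtain an intersection complex over $\operatorname{Spd}C$ on the part of $X_J^{\rm FF}\times\operatorname{Spd}C$ with legs in $\Delta_N$.

*A neighbourhood of the diagonal.* Take $C=\mathbb C_p$. The disc $\Delta_N$ does not depend on the choice of the generator $\xi$ of the ideal of $\infty$ in $\mathbb W$. So the open subspace just considered descends to an open subspace $W\subset X_J^{\rm FF}\times\operatorname{Spd}E$.

By Lemma 6.3(1), $W/\operatorname{Spd}E$ has an intersection complex. By Lemma 6.3(3), so does $W/\mathbb F_q$. The projection $W\to X_J^{\rm FF}$ is smooth of dimension one, and its image $V_J$ is an open neighbourhood of the locus where all legs in $J$ coincide. By Lemma 6.3(2), $V_J$ has an intersection complex with shift $d_J$.

*Gluing.* For each partition of $I$, consider the open subspace of $\prod V_J$ where legs from different parts are distinct. It has an intersection complex by Lemma 6.3(4). If some $U_J$ is empty, we take instead the zero complex on the whole locus where different parts are distinct. These finitely many open subspaces cover $X^{\rm FF}$, so Lemma 6.3(2) proves (1).

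*Stalks and fibres.* By construction and the Künneth formula, it suffices to prove (2) when all legs equal a single untilt $C$. By uniqueness, $\rho^*\mathrm{IC}$ on the corresponding disc is the transfer of the algebraic $\rho^*\mathrm{IC}_I$. The stalk formula follows from Theorem 1.2(5).

Let $X_0$ denote the central fibre on either side, and take $n'$ divisible by $|\Lambda^\times|$. Apply Theorem 1.2(1) to the projection to the legs. It shows that the groups
$$H_c^i(\rho^{-1}X_0,\ \rho^!\mathrm{IC})$$
are the same on both sides.

Each geometric fibre of $\rho$ over $X_0$ is an iterated $\mathbb A^1$-torsor over the variety of surjective $n\times n'$ matrices. This variety is connected and has no cohomology in degrees $1,\dots,2(n'-n)$. So the cone of $\rho_!\rho^!\Lambda\to\Lambda$ lies in degrees less than $-2(n'-n)$. The functor $R\Gamma_c(X_0,-)$ has finite cohomological dimension. By the projection formula, for fixed $i$ and $n'\gg0$ the displayed group is therefore $H_c^i(X_0,\mathrm{IC})$ on each side. ∎

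**Remark 7.5.** Suppose the conditions defining $X$ and $U$ are invariant under a product of symmetric groups $\Gamma\subset S_I$ of order prime to $\ell$. The map $\nu$ that forgets the ordering of the legs is proper, and its geometric fibres are the $\Gamma$-orbits. So $\nu_*$ is exact, preserves ULA complexes and commutes with duality. By Lemma 6.2, $\mathrm{IC}$ is canonically $\Gamma$-equivariant. Hence $(\nu_*\mathrm{IC})^\Gamma$ is an intersection complex on the space with unordered legs.

## Appendix A. Acyclic maps

This appendix contains the versions of the Vietoris–Begle theorem used above. The fibres may have infinite dimension.

**Lemma A.1.** *If $f:Y\to X$ is acyclic, then $F\cong f_*f^*F$ for all $F\in D^+(X)$. Hence $f^*$ is fully faithful on $D^+$. Acyclic maps are v-covers and are stable under base change and composition.*

*Proof.* By (F1) we may assume that $X=\operatorname{Spa}(K^\flat,K^{\flat+})$ is a geometric point and that $F$ is a sheaf, and check the claim at the closed point.

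Let $V$ be the stalk of $F$ there. The map from the constant sheaf $V$ to $F$ has kernel and cokernel extended by zero from the complement of the closed point. By the second part of (F1), we may therefore assume $F=V$.

Let $k:\operatorname{Spa}(K^\flat,\mathcal O_{K^\flat})\to X$ be the inclusion. It is qcqs and $k_*V=V$. By base change, $R\Gamma(Y,V)$ is the cohomology of the fibre over $\operatorname{Spa}(K^\flat,\mathcal O_{K^\flat})$. That fibre is qcqs and $V$ is a direct sum of copies of $\Lambda$, so its cohomology is $V$.

A quasi-compact map that is surjective on geometric points is a v-cover. The other assertions are immediate. ∎

**Lemma A.2.** *Let $f:Y\to X$ be acyclic. A complex $K\in D^+(Y)$ is a pullback from $X$ as soon as its two pullbacks to $Y\times_XY$ are isomorphic.*

*Proof.* By (F1) and Lemma A.1,
$$f^*f_*K\cong\mathrm{pr}_{2*}\mathrm{pr}_1^*K\cong\mathrm{pr}_{2*}\mathrm{pr}_2^*K\cong K.\qquad∎$$

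**Lemma A.3.** *Let $Y\xrightarrow fW\xrightarrow gS$ be maps of locally spatial diamonds. Assume that $f$ is acyclic and that $g$ is partially proper of finite $\operatorname{dim.trg}$. Suppose $Y$ is an increasing union of open subspaces $Y_c$, each contained in a closed subspace $\overline Y_c$ proper over $S$. Then for $F\in D^+(W)$,*
$$g_!F\cong\varinjlim_c\,(gf)_*(f^*F\otimes\Lambda_{Y_c}).$$

*Proof.* Put $W_c=W\setminus f(Y\setminus Y_c)$. These subspaces are open, and they exhaust $W$ because the fibres of $f$ are quasi-compact. Each lies in the closed subspace $f(\overline Y_c)$, which is proper over $S$. By (F2) and Lemma A.1,
$$g_!F=\varinjlim_c\, g_*(F\otimes\Lambda_{W_c})=\varinjlim_c\,(gf)_*(f^*F\otimes\Lambda_{f^{-1}W_c}).$$
We have $f^{-1}W_c\subset Y_c$, which gives a map to the asserted colimit. Over a quasi-compact open subset of $S$, the space $f^{-1}f(\overline Y_c)$ is quasi-compact, so it lies in some $Y_{c'}$. Then $Y_c\subset f^{-1}W_{c'}$. The two systems are thus cofinal locally on $S$, and the map is an isomorphism. ∎

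## References

[Ban23] K. Bando, *Derived Satake category and affine Hecke category in mixed characteristics*, arXiv:2310.16244.

[Ban26] K. Bando, *Derived geometric Satake equivalence on the Beilinson–Drinfeld Grassmannian with one leg in mixed characteristic*, arXiv:2603.12542.

[BBD] A. Beilinson, J. Bernstein, P. Deligne, *Faisceaux pervers*, Astérisque 100 (1982).

[BFGM] A. Braverman, M. Finkelberg, D. Gaitsgory, I. Mirković, *Intersection cohomology of Drinfeld's compactifications*, Selecta Math. 8 (2002).

[BH] B. Bhatt, D. Hansen, *The six functors for Zariski-constructible sheaves in rigid geometry*, Compos. Math. 158 (2022).

[DR] B. Dwork, P. Robba, *On natural radii of $p$-adic convergence*, Trans. Amer. Math. Soc. 256 (1979).

[FGV] E. Frenkel, D. Gaitsgory, K. Vilonen, *Whittaker patterns in the geometry of moduli spaces of bundles on curves*, Ann. of Math. 153 (2001).

[FS] L. Fargues, P. Scholze, *Geometrization of the local Langlands correspondence*, arXiv:2102.13459.

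[Hal] I. Halupczok, *Non-Archimedean Whitney stratifications*, arXiv:1109.5886.

[Ham] L. Hamann, *Geometric Eisenstein series, intertwining operators, and Shin's averaging formula*, arXiv:2209.08175.

[HHS] L. Hamann, D. Hansen, P. Scholze, *Geometric Eisenstein series I: finiteness theorems*, arXiv:2409.07363.

[Hub] R. Huber, *Étale cohomology of rigid analytic varieties and adic spaces*, Vieweg, 1996.

[ILZ] A. Iyengar, M. Lin, K. Zou, *Geometric Casselman–Shalika in mixed characteristic*, arXiv:2408.07953.

[LZ] Q. Lu, W. Zheng, *Categorical traces and a relative Lefschetz–Verdier formula*, Forum Math. Sigma 10 (2022).

[NP] B. C. Ngô, P. Polo, *Résolutions de Demazure affines et formule de Casselman–Shalika géométrique*, J. Algebraic Geom. 10 (2001).

[Par] A. Parusiński, *Algebro-geometric equisingularity of Zariski*, arXiv:2010.08927.

[Sch] P. Scholze, *Étale cohomology of diamonds*, arXiv:1709.07343.

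[SW] Y. Sakellaridis, J. Wang, *Intersection complexes and unramified $L$-factors*, J. Amer. Math. Soc. 35 (2022).

[Var] A. N. Varchenko, *Theorems on the topological equisingularity of families of algebraic varieties and families of polynomial mappings*, Izv. Akad. Nauk SSSR Ser. Mat. 36 (1972).
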